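\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate,titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{0.2em}{}
\newtheorem{introtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathscr F}
\newcommand{\an}{^{\mathrm{an}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
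\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MC}{MC}

\title{\bf On ranks in asymptotically good families\\ of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{R\'esum\'e --}
Nous construisons des vari\'et\'es ab\'eliennes absolument simples sur $\Q$, de dimension arbitrairement grande, dont le rang est minor\'e par un multiple fixe du logarithme du conducteur. Le rang n'est donc pas un terme d'erreur dans l'analogue du th\'eor\`eme de Brauer--Siegel g\'en\'eralis\'e en dimension croissante.
\medskip

\noindent\textbf{Abstract --}
We construct absolutely simple abelian varieties over $\Q$, of unbounded dimension, whose Mordell--Weil rank is at least a fixed multiple of the logarithm of the conductor, and also of the Faltings height. The proof is unconditional, and the standard conjectures allow no larger order of growth in terms of the conductor. The rank is therefore not an error term when the generalized Brauer--Siegel problem of Tsfasman and Vl\u{a}du\c{t} is posed for abelian varieties of growing dimension. Our varieties are factors of the Jacobians in a tower of curves, obtained by $2$-adic patching and brought down to $\Q$ with the Golod--Shafarevich inequality. For this tower, the Euler product that should express the Brauer--Siegel limit diverges.
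\medskip

\noindent{\it Keywords:} asymptotic theory of global fields, Brauer--Siegel theorem, Mordell--Weil rank.

\noindent{\it 2020 Math.\ Subj.\ Classification:} 11G10, 11G30, 11G40, 14H30.

\section*{Introduction}

The Brauer--Siegel theorem compares the product of the class number and the regulator of a number field with the square root of its discriminant. Its classical form concerns sequences of fields whose root discriminant tends to infinity. Tsfasman and Vl\u{a}du\c{t} \cite{TV} extended the problem to \emph{asymptotically good} families, where the root discriminant stays bounded and the limit has to be corrected by a convergent Euler product. They proved the resulting formula under the generalized Riemann hypothesis. Griffon, Lebacque and R\'emond \cite{GLR} proved it unconditionally for families of moderate Galois complexity. Proofs of the Riemann hypothesis for Dedekind zeta functions have since been announced (see \cite{BLiu} and its references). These would settle the remaining cases; they play no role below.

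The higher-dimensional problem, to which the introduction of \cite{GLR} points, is much less understood. For an abelian variety $A$ over $\Q$, the class number and the regulator are replaced by the order of the Tate--Shafarevich group and the N\'eron--Tate regulator. The size of $A$ is measured by its Faltings height $h(A)$ or its conductor $N(A)$. We refer to Hindry \cite{Hi}, and to Hindry--Pacheco \cite{HP} and Zykin \cite{Zy} over function fields. One feature is new: a Dedekind zeta function always has a simple pole at $1$, whereas $L(A,s)$ should vanish there to order $\rk A(\Q)$. In the usual settings this order is negligible. Indeed, if one assumes the functional equation, the Riemann hypothesis and the Birch--Swinnerton-Dyer conjecture for $L(A,s)$, the explicit formula gives
\begin{equation}\label{eq:explicit}\tag{R}
\rk A(\Q)\ \ll\ \frac{\log N(A)+\dim A}{\log\big(2+\frac{\log N(A)}{\dim A}\big)}
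\end{equation}
with an absolute constant (see \cite{Me} and \cite[Proposition 5.21]{IK}). The rank is then $o(\log N(A))$ whenever $\log N(A)/\dim A$ tends to infinity.

When $\log N(A)/\dim A$ is bounded, \eqref{eq:explicit} leaves room for a rank of the order of $\log N(A)$. Powers of an elliptic curve of positive rank achieve this trivially. The question is whether simple varieties can, and the familiar constructions do not answer it.
\begin{enumerate}[\it (E1)]
\item Specialization produces Jacobians of dimension $g$ and rank at least $4g+7$ (Shioda \cite{Sh}), but gives no bound of the form $C^g$ for the conductor.
\item Heegner points give factors $A$ of $J_0(p)$ with rank at least $\dim A$ (see \cite{GZ,KM}). Here $\log N(A)=\dim A\cdot\log p$ and $\dim A\le p$, so the rank obtained is $O(\log N(A)/\log\log N(A))$.
\item Restrictions of scalars of a fixed variety along a class field tower have $\log N(A)=O(\dim A)$. Geometrically, however, they are powers of that variety.
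\end{enumerate}
Our main result is that the largest order of growth permitted by \eqref{eq:explicit} does occur.

\begin{introtheo}\label{th:main}
There exist a constant $C$, a finite set $\Sigma$ of primes and a sequence $(A_i)$ of absolutely simple abelian varieties over $\Q$, with good reduction outside $\Sigma$, such that $\dim A_i\to\infty$ and
\[\max\{\dim A_i,\ \log N(A_i),\ h(A_i)\}\ \le\ C\,\rk A_i(\Q).\]
\end{introtheo}

In particular the bound $\rk A(\Q)\ll\log N(A)/\log\log N(A)$, expected in each fixed dimension, is false uniformly in the dimension, even for absolutely simple varieties. The $A_i$ are isogeny factors of the Jacobians in the next statement.

\begin{introtheo}\label{th:tower}
There exist a constant $C$, a finite set $\Sigma$ of primes and a tower $\cdots\to Y_2\to Y_1\to\PP^1$ of curves over $\Q$, with good reduction outside $\Sigma$ and genus $g_i\to\infty$, whose Jacobians $J_i$ satisfy
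\[\log N(J_i)\le C g_i,\qquad h(J_i)\le Cg_i,\qquad \rk J_i(\Q)\ge g_i/C.\]
\end{introtheo}

The proof brings together several known ideas. Frey, Kani and V\"olklein \cite{FKV} studied infinite towers of curves with a totally split rational point. Hajir and Maire \cite{HM} used the Golod--Shafarevich inequality to obtain towers of number fields with bounded wild ramification; see also \cite{HMR}. We apply this inequality to a quotient of a geometric fundamental group, which we obtain at the prime $2$ by Harbater's patching method \cite{Ha,QLiu}. The independence of our points comes from $\ell$-adic integration, as in the method of Chabauty and Coleman. Simplicity comes from Katz's middle convolution \cite{Ka}, combined with Serre's Frattini argument for specializing infinite extensions \cite[\S10.6]{Se}.

We end with a consequence for the Brauer--Siegel problem. The formula of Tsfasman and Vl\u{a}du\c{t} says that the normalized logarithm of the special value tends to the sum of the limits of its local terms. For the tower above this sum is not finite. Write $L_p(J_i,s)$ for the Euler factor at $p$.

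\begin{introtheo}\label{th:euler}
In the tower of Theorem \ref{th:tower}, the limit $\beta_p=\lim_i g_i^{-1}\log L_p(J_i,1)$ exists for every $p\notin\Sigma$. There is a constant $c>0$ such that $\beta_p\le -c/p$ for all these $p$. In particular $\sum_{p\notin\Sigma}\beta_p=-\infty$.
\end{introtheo}

These results identify an obstruction that any generalized Brauer--Siegel theorem for abelian varieties must take into account. They do not prove such a theorem, and they say nothing about Hindry's conjecture in fixed dimension.

\numberwithin{equation}{section}
\section{Definitions and notation}

\subsection{Conductor and height}\label{ss:ch}
A \emph{curve} is smooth, projective and geometrically connected. The conductor of an abelian variety $A$ over $\Q$ is $N(A)=\prod_p p^{f_p(A)}$. The exponent $f_p(A)$ is computed on the Tate module $V_l(A)$ for any prime $l\ne p$: it is the codimension of the inertia invariants plus the Swan conductor. If $A'$ is an abelian subvariety of $A$, then $N(A')$ divides $N(A)$.

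We write $h(A)$ for the stable Faltings height. It is additive on products, and an isogeny of degree $\delta$ changes it by at most $\frac12\log\delta$. By a theorem of Bost (see the appendix of \cite{GR}), there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:bost}
h(A)\ge -c_0\dim A.
\end{equation}
If a curve has a stable model $\mathcal Y$ over the ring of integers $\Oc_K$ of a number field, the height of its Jacobian is $[K:\Q]^{-1}$ times the arithmetic degree of $H^0(\mathcal Y,\omega_{\mathcal Y/\Oc_K})$, for the norms $\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega$.

\subsection{Finite and profinite $2$-groups}\label{ss:groups}
We denote by $\Phi(\Pi)$ the Frattini subgroup of a pro-$2$ group $\Pi$. A closed subgroup that surjects onto $\Pi/\Phi(\Pi)$ is all of $\Pi$. If $\Pi$ is finitely generated, the kernel of $\Aut(\Pi)\to\Aut(\Pi/\Phi(\Pi))$ is a pro-$2$ group. We also use the following two theorems.
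\begin{itemize}
\item \emph{Golod--Shafarevich} \cite[Theorem 3.9.7]{NSW}. A pro-$2$ group with minimal number of generators $d\ge2$, presented on $d$ generators by at most $d^2/4$ relations, is infinite.
\item Every nontrivial irreducible representation over $\Q$ of a finite $2$-group is induced from a nontrivial character $H'\to\{\pm1\}$ of a subgroup $H'$ (see \cite{Fo}).
\end{itemize}

\subsection{Architecture of the proof}
In Section \ref{s:tower} we build an infinite pro-$2$ cover of the $x$-line over $\Q$. It is branched over a fixed finite set, totally split above $x=0$, and has a simple local form over $\Q_2$. In Section \ref{s:double} we pull it back by $x=y^2-u^2$ for a suitable integer $u$. A single choice of $u$ makes all the resulting Prym factors absolutely simple. Section \ref{s:size} bounds conductors and heights by means of the local form at $2$. Finally, in Section \ref{s:proof}, the two rational fibres above $y=u$ and $y=-u$ supply the points of infinite order.

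\section{A totally split tower with bounded ramification at $2$}\label{s:tower}

Throughout the paper we put
\[m=80,\qquad d=2^m-1,\qquad M=2^{m+2},\qquad B=\{1,\dots,d\}\cup\{M+1,\dots,M+d\},\]
and we let $S$ be the set of primes at most $5\cdot2^m$. The points $0$, $\infty$ and $b\in B$ define disjoint sections of $\PP^1$ over $\Z[1/S]$. The bound $\pi(t)\le1.26\,t/\log t$ gives
\begin{equation}\label{eq:few}
2|S|+3<d/4.
\end{equation}
Let $U=\PP^1\smallsetminus B$. For $1\le i\le d$ set
\[f_i=\frac{x-i-M}{x-i}=1-\frac{M}{x-i}.\]
For a field $k$ of characteristic zero, the point $0$ gives a decomposition
$\pi_1(U_k,0)=\pi_1(U_{\bar k},0)\rtimes\Gal(\bar k/k)$.
We fix an embedding $\Qb\subset\Qb_2$, which identifies the geometric fundamental groups over $\Qb$ and $\Qb_2$.

\subsection{Patching over $\Q_2$}
In the Berkovich projective line over $\Q_2$, consider the discs
\[E_i=\{|x-i|\le|2|^m\}\ \subset\ D_i=\{|x-i|<|2|^{m-1}\}\qquad(0\le i\le d).\]
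The open discs $D_i$ are pairwise disjoint. Let $W$ be the complement of $E_1\cup\dots\cup E_d$. It is open and geometrically connected, and it contains $0$ and $\infty$. For $i\ge1$, the zero and the pole of $f_i$ lie in $E_i$. Outside $E_i$ we have $|f_i-1|<|4|$, so the binomial series defines a square root of $f_i$ there.

Let $\Pi'$ be the pro-$2$ group $\langle t_1,\dots,t_d\mid t_1^2=\dots=t_d^2=1\rangle$.

\begin{lemm}\label{l:patch}
There is a continuous homomorphism $\lambda_2:\pi_1(U_{\Q_2},0)\to\Pi'$ that is surjective on the geometric fundamental group, trivial on $\Gal(\Qb_2/\Q_2)$, and has the following property. For each finite quotient $G$ of $\Pi'$, the associated $G$-cover of $\PP^1_{\Q_2}$ is trivial over $W$, and over $D_i$ $(i\ge1)$ it is induced from the double cover $z^2=f_i$ along $\langle t_i\rangle\to G$.
\end{lemm}

\begin{proof}
Take the trivial $G$-cover of $W$ and the indicated induced cover of each $D_i$. The binomial square root trivializes the latter on $D_i\cap W=D_i\smallsetminus E_i$. We can thus glue them to a finite $G$-cover of the analytic line, which is algebraic by GAGA.

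After any extension of scalars the double cover of $D_i$ remains connected, since it has a totally ramified point. It therefore joins the sheets $W\times\{g\}$ and $W\times\{gt_i\}$. As the $t_i$ generate $G$, the glued cover is geometrically connected. Its fibre above $0\in W$ is the constant scheme $G$. The construction is compatible with passage to quotients of $G$, and we obtain $\lambda_2$ in the limit.
\end{proof}

\subsection{Descent to $\Q$}
The covers just constructed need not be defined over $\Q$. We now show that an infinite subtower is.

\begin{prop}\label{p:descent}
There exist an infinite quotient $\Gamma$ of $\Pi'$ and a continuous homomorphism $\lambda:\pi_1(U_{\Z[1/S]},0)\to\Gamma$, trivial on the section defined by $0$, whose restriction to $\pi_1(U_{\Q_2},0)$ is $\lambda_2$ followed by $\Pi'\to\Gamma$.
\end{prop}

\begin{proof}
Let $\Pi$ be the maximal pro-$2$ quotient of $\pi_1(U_{\Qb},0)$. It has generators $\gamma_1,\dots,\gamma_{2d-1}$. The prime $2$ is invertible in $\Z[1/S]$, and $B$ is a union of disjoint sections. By \cite[XIII, 4.3 and 4.4]{SGA}, the Galois action on $\Pi$ therefore factors through $G_S=\pi_1(\Spec\Z[1/S])$, and $\Pi\rtimes G_S$ is a quotient of $\pi_1(U_{\Z[1/S]},0)$.

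By Kummer theory, the dual of $\Pi/\Phi(\Pi)$ is spanned by the classes of the functions $(x-b)/(x-b')$ with $b,b'\in B$. These are defined over $\Q$, so $G_S$ acts trivially on $\Pi/\Phi(\Pi)$. Its image in $\Aut(\Pi)$ is thus a pro-$2$ group. The quadratic characters of $G_S$ come from $-1$ and the primes of $S$. Hence this image has $|S|+1$ topological generators $\sigma_0,\dots,\sigma_{|S|}$.

The map $\lambda_2$ induces a surjection $\Pi\to\Pi'$. Define $\Gamma$ to be the quotient of $\Pi'$ by the closed normal subgroup generated by the images of the elements
\[\sigma_j(\gamma_k)\,\gamma_k^{-1}\qquad(0\le j\le|S|,\quad 1\le k\le2d-1).\]
These elements lie in $\Phi(\Pi)$, so their images lie in $\Phi(\Pi')$. The minimal number of generators of $\Gamma$ is therefore still $d$. By \eqref{eq:few}, the number of relations is at most
\[d+(|S|+1)(2d-1)\le d\,(2|S|+3)<d^2/4.\]
So $\Gamma$ is infinite.

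By construction the surjection $\Pi\to\Gamma$ is invariant under each $\sigma_j$, hence under $G_S$. It therefore extends to a homomorphism $\Pi\rtimes G_S\to\Gamma$ that is trivial on $G_S$, and this defines $\lambda$. The two maps $\pi_1(U_{\Q_2},0)\to\Gamma$ in the statement agree on the geometric subgroup and are trivial on the section. They are thus equal.
\end{proof}

For an open subgroup $H$ of $\Gamma$, of index $n_H$, let $x:X_H\to\PP^1$ be the corresponding cover of curves over $\Q$. It has degree $n_H$ and is branched only above $B$, with ramification indices at most $2$. Its fibre above $0$ consists of $n_H$ rational points. By Abhyankar's lemma, $X_H$ has a smooth proper model over $\Z[1/S]$ that is finite over $\PP^1$ and \'etale over $U$.

\section{Double covers and their monodromy}\label{s:double}

\subsection{The family and the choice of a fibre}
Let $T=\A^1_{\Z[1/S]}\smallsetminus B$, with coordinate $c$. Consider the fibre product of $X_H$ and of the conic $y^2=x-c$ over the $x$-line. The two covers have disjoint branch loci, so this is a smooth proper family of curves $Y_{H,c}$ over $T$. We write $\iota$ for its involution $y\mapsto-y$.

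Fix a prime $\ell\notin S$. For $b\in B$, choose distinct primes $p_b\notin S\cup\{\ell\}$ such that $-b$ is a square modulo $p_b$. By the Chinese remainder theorem there is an integer $u>0$ with
\begin{equation}\label{eq:u}
\ell\mid u\qquad\text{and}\qquad v_{p_b}(u^2+b)=1\quad\text{for all }b\in B.
\end{equation}
We keep $u$ fixed from now on. We write $Y_H$ for the fibre at $c=-u^2$ and $J_H$ for its Jacobian. These have good reduction outside
\[\Sigma=S\cup\Big\{p:\ p\mid\prod_{b\in B}(u^2+b)\Big\},\]
and $\ell\notin\Sigma$.

The map $y:Y_H\to\PP^1$ has degree $n_H$. It is branched only above the $4d$ points $\pm\sqrt{u^2+b}$, with indices at most $2$. The Riemann--Hurwitz formula gives $2g(Y_H)-2\le(2d-2)n_H$, and so
\begin{equation}\label{eq:genus}
g(Y_H)\le d\,n_H.
\end{equation}

\begin{lemm}\label{l:frattini}
For every $H$, the image of $\Gal(\Qb/\Q)$ in the automorphism group of $H^1(Y_{H,\Qb},\Z_2)$ is a pro-$2$ group. It contains the geometric monodromy group of the family $Y_{H,c}$.
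\end{lemm}

\begin{proof}
We first show that $\pi_1(T)$ acts through a pro-$2$ group. Let $k=\Q(c)$ and $V=\PP^1_k\smallsetminus(B\cup\{c,\infty\})$. The group $H^1(Y_{H,c,\bar k},\F_2)$ embeds in $H^1(V_{\bar k},\mathscr M)$, where $\mathscr M$ is the direct image of $\F_2$ under $x$. The Galois closure of this cover over $k(x)$ has a $2$-group as Galois group. Hence $\mathscr M$ is an iterated extension of constant sheaves $\F_2$ on $V$. All the punctures of $V$ are $k$-rational, so $\Gal(\bar k/k)$ acts trivially on $H^1(V_{\bar k},\F_2)$. It therefore acts unipotently on $H^1(Y_{H,c,\bar k},\F_2)$, which proves the claim.

It remains to check that the point $c=-u^2$ maps $\Gal(\Qb/\Q)$ \emph{onto} the maximal pro-$2$ quotient of $\pi_1(T)$. The ring of $T$ is factorial. The Frattini quotient is thus dual to the units of that ring modulo squares, with basis $-1$, the primes of $S$, and the $b-c$ for $b\in B$. The prime $p_b$ does not divide $b-b'$ for $b'\ne b$, so it does not divide $u^2+b'$. By \eqref{eq:u}, the basis therefore specializes to an independent family in $\Q^\times/\Q^{\times2}$. This gives surjectivity on the Frattini quotient, and hence on the whole group.
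\end{proof}

\subsection{Middle convolution}\label{ss:mc}
Let $\Fc$ be a nonconstant irreducible $\Qb_2$-local system on $U_{\Qb}$. Being lisse at $\infty$, it has at least two singular points in $\A^1$. Let $\mathscr L_c$ be the rank one local system of the cover $y^2=x-c$. The spaces
\[H^1\big(\PP^1_{\Qb},\,j_*(\Fc\otimes\mathscr L_c)\big)\qquad(c\in\A^1\smallsetminus B),\]
where $j$ is the inclusion of the open set on which both factors are lisse, form a local system $\MC(\Fc)$ on $T_{\Qb}$. Katz proves the following facts \cite[\S\S2.8--2.9, 3.3 and 5.1]{Ka}.
\begin{enumerate}[(i)]
\item The local system $\MC(\Fc)$ is nonzero and irreducible, and it determines $\Fc$ up to isomorphism.
\item Let $I_b$ be the inertia group at $b\in B$ and $\chi$ its character of order $2$. As representations of $I_b$,
\[\MC(\Fc)/\MC(\Fc)^{I_b}\simeq(\Fc/\Fc^{I_b})\otimes\chi.\]
\end{enumerate}
Suppose that $\Fc$ comes from a representation of a finite quotient of $\Gamma$. Then $I_b$ acts on $\Fc/\Fc^{I_b}$ through $\chi$. By (ii), it acts \emph{unipotently} on $\MC(\Fc)$.

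\subsection{Absolutely simple factors}\label{ss:factors}
Let $H'$ be an open subgroup of $\Gamma$ and $\epsilon:H'\to\{\pm1\}$ a nontrivial continuous character. We call $(H',\epsilon)$ an \emph{irreducible pair} if $\Ind_{H'}^\Gamma\epsilon$ is irreducible over $\Q$. Its \emph{degree} is $[\Gamma:H']$.

\begin{lemm}\label{l:pairs}
There are irreducible pairs of arbitrarily large degree.
\end{lemm}

\begin{proof}
As $\Gamma$ is infinite, it has infinitely many irreducible representations over $\Q$ with open kernel. Only finitely many have a given dimension $k$, because $\Gamma$ is finitely generated and the finite subgroups of $\mathrm{GL}_k(\Q)$ have bounded order. By \S\ref{ss:groups}, each nontrivial one comes from an irreducible pair.
\end{proof}

Given an irreducible pair, put $H=\ker\epsilon$. Let $\sigma$ be the involution of $Y_H$ with quotient $Y_{H'}$; it commutes with $\iota$. We define an abelian subvariety of $J_H$ over $\Q$ by
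\[A_\epsilon=(1-\iota)(1-\sigma)J_H.\]

\begin{prop}\label{p:simple}
The abelian variety $A_\epsilon$ is absolutely simple.
\end{prop}

\begin{proof}
Choose an open normal subgroup $\Delta$ of $\Gamma$ contained in $H$. Put $G=\Gamma/\Delta$ and
\[e=\frac1{[H':\Delta]}\sum_{g\in H'/\Delta}\epsilon(g)\,g\ \in\ \Q[G].\]
The module $\Q[G]e\simeq\Ind_{H'}^\Gamma\epsilon$ is irreducible and nontrivial, so $E=e\,\Q[G]\,e$ is a division algebra. Up to isogeny, $A_\epsilon$ is the factor of $J_\Delta$ cut out by the idempotent $e(1-\iota)/2$. Thus $E$ acts on $A_\epsilon$ up to isogeny.

Decompose the direct image of $\Qb_2$ under $X_\Delta\to\PP^1$ as $\bigoplus_\tau\tau\otimes\Fc_\tau$. Here $\tau$ runs over the irreducible representations of $G$ over $\Qb_2$, and the $\Fc_\tau$ are irreducible and pairwise nonisomorphic. Since $e$ kills the trivial representation, we obtain
\begin{equation}\label{eq:decomp}
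H^1(A_{\epsilon,\Qb},\Qb_2)\simeq\bigoplus_{\tau\ne1}e\tau\otimes\MC(\Fc_\tau)_{-u^2}
\end{equation}
as representations of $\pi_1(T_{\Qb})$. In particular $A_\epsilon\ne0$, and $E$ embeds in $\End(A_{\epsilon,\Qb})\otimes\Q$. By \S\ref{ss:mc}(i), the commutant of $\pi_1(T_{\Qb})$ on \eqref{eq:decomp} has dimension
\[\sum_\tau(\dim e\tau)^2=\dim_\Q E.\]

The group $\pi_1(T_{\Qb})$ is generated by the inertia groups at the points of $B$, and these act unipotently on \eqref{eq:decomp}. The Zariski closure of its image is therefore connected. By Lemma \ref{l:frattini}, this closure lies in the identity component of the Zariski closure of the Galois image.

Every endomorphism of $A_{\epsilon,\Qb}$ commutes with an open subgroup of $\Gal(\Qb/\Q)$, hence with that identity component, hence with $\pi_1(T_{\Qb})$. Since $\End(A_{\epsilon,\Qb})\otimes\Qb_2$ acts faithfully on $H^1$, its dimension is at most $\dim_\Q E$. So $\End(A_{\epsilon,\Qb})\otimes\Q$ is the division algebra $E$, and $A_\epsilon$ is absolutely simple.
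\end{proof}

\section{Conductors and heights in the tower}\label{s:size}

The constants $C_1,C_2,\dots$ below depend on $d$ and $u$, but not on $H$.

\subsection{The conductor}
Only the prime $2$ requires work.

\begin{lemm}\label{l:semistable}
There is a finite Galois extension $F/\Q_2$ over which all the $J_H$ have semistable reduction.
\end{lemm}

\begin{proof}
Let $Z$ be the curve with function field $\Q(y,\sqrt{f_1\cdots f_d})$, where $x=y^2-u^2$. Let $Z_H$ be the normalization of $Z\times_{\PP^1}X_H$. It may be disconnected, and each of its components dominates $Y_H$.

We claim that $Z_H\an\to Z\an$ is locally trivial for the Berkovich topology over $\Q_2$. Above $W$ this follows from Lemma \ref{l:patch}. On $D_i$, every $f_j$ with $j\ne i$ is a square. Since $f_1\cdots f_d$ is a square on $Z$, the function $f_i$ is the square of a meromorphic function on the preimage of $D_i$. Lemma \ref{l:patch} then gives the claim above $D_i$.

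Choose a finite Galois extension $F$ over which $Z$ has a split semistable model $\mathcal Z$ with smooth components. The space $Z_F\an$ retracts onto the dual graph of the special fibre. Its finite topological covers are thus the generic fibres of the finite \'etale covers of $\mathcal Z$ defined by the covers of that graph (see \cite[Chapter 4]{Be1}). Hence $Z_{H,F}$ has a semistable model. Up to isogeny, $J_{H,F}$ is a factor of its Jacobian, so it is semistable too.
\end{proof}

\begin{prop}\label{p:cond}
We have $\log N(J_H)\le C_1n_H$.
\end{prop}

\begin{proof}
Put $g=g(Y_H)$. Let $p\in\Sigma$ be odd. By Lemma \ref{l:frattini}, the wild inertia group at $p$ acts trivially on $V_2(J_H)$, so $f_p(J_H)\le2g$.

For $p=2$, choose $\nu\ge0$ such that the upper ramification groups of $\Q_2$ of index greater than $\nu$ fix $F$. By Lemma \ref{l:semistable} they act unipotently on $V_3(J_H)$. Being pro-$2$ groups, they act trivially. Therefore $f_2(J_H)\le2g(1+\nu)$. We conclude with \eqref{eq:genus}.
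\end{proof}

\subsection{The Faltings height}
We evaluate differentials on a bounded number of fibres, as in the slope method.

\begin{prop}\label{p:height}
If $g(Y_H)\ge2$, then $h(J_H)\le C_2n_H$.
\end{prop}

\begin{proof}
The integers $a=1,\dots,2d$ are not branch points of $y$, because no $u^2+b$ is a square. Let $\mathcal Q$ be the set of the $2dn_H$ geometric points of $Y_H$ above them.

There is an integer $R\ge1$, independent of $H$, with the following property: for every prime $p$ and each of these $a$, the cover $y$ is trivial over the disc $|y-a|<|R|_p$, after extension of scalars to $\C_p$. For odd $p$ it suffices that the disc contain no branch point, since a Galois \'etale cover of a disc of degree prime to $p$ is trivial \cite[Theorem 6.3.2]{Be2}. This holds as soon as $\prod_{a,b}(a^2-u^2-b)$ divides $R$. For $p=2$, a small enough disc around $a$ is mapped by $x$ either into $W$, or into a part of some $D_i$ on which $f_i$ is a square. Lemma \ref{l:patch} then applies, whatever $H$ is.

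Let $K$ be a number field over which the points of $\mathcal Q$ are rational and $Y_H$ has a stable model $\mathcal Y$. Consider the map
\[\mathrm{ev}:H^0(\mathcal Y,\omega_{\mathcal Y/\Oc_K})\longrightarrow K^{\mathcal Q},\qquad\omega\longmapsto\Big(R\,\frac{\omega}{dy}(Q)\Big)_{Q\in\mathcal Q}.\]
It is injective, since $|\mathcal Q|>2g(Y_H)-2$ by \eqref{eq:genus}.

Its image lies in $\Oc_K^{\mathcal Q}$. Indeed, at a finite place, $Q$ lies in an open unit disc of $Y_H\an$ with coordinate $z=(y-a)/R$. An open disc does not meet the stable skeleton, so it is contained in the residue disc of a smooth point of the special fibre. Let $w$ be a coordinate on this residue disc. Then $\omega=\varphi(w)\,dw$ with $|\varphi|\le1$, and $w$ is a power series in $z$ bounded by $1$. Hence $|(\omega/dz)(Q)|\le1$.

Choose $0<r<1/2$ such that the complex discs $|y-a|<r$ contain no branch point. Their preimage is a disjoint union of discs centred at the points of $\mathcal Q$. At every archimedean place, the mean value inequality gives
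\[\sum_{Q\in\mathcal Q}\Big|\frac{\omega}{dy}(Q)\Big|^2\le\frac{\|\omega\|^2}{\pi r^2}.\]
Thus $\mathrm{ev}$ has operator norm at most $R/(r\sqrt\pi)$. A submodule of the trivial hermitian module $\Oc_K^{\mathcal Q}$ has nonpositive arithmetic degree. Therefore $h(J_H)\le g(Y_H)\log\big(R/(r\sqrt\pi)\big)$, and \eqref{eq:genus} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Fix $H$ and put $n=n_H$. Let $P_1,\dots,P_n$ be the rational points of $X_H$ above $x=0$. They give rational points $Q_j^\pm=(P_j,\pm u)$ of $Y_H$. We set
\[\xi_j=[Q_j^+-Q_j^-]\in J_H(\Q).\]
Their sum is zero, since it is the class of the divisor of $(y-u)/(y+u)$.

\begin{prop}\label{p:rank}
The points $\xi_1,\dots,\xi_n$ generate a group of rank $n-1$. More precisely, their $\ell$-adic logarithms span a subspace of dimension $n-1$ of $\mathrm{Lie}(J_H)\otimes\Q_\ell$.
\end{prop}

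\begin{proof}
Let $\mathcal Y$ be the smooth model of $Y_H$ over $\Z_\ell$ given by the fibre product. Write $\bar Y$ and $\bar X$ for the reductions of $Y_H$ and $X_H$. As $\ell\mid u$, the points $Q_j^+$ and $Q_j^-$ have the same reduction $\bar Q_j$. The map $y:\bar Y\to\PP^1$ is \'etale above $0$, with fibre $D=\bar Q_1+\dots+\bar Q_n$. So $y$ is a coordinate on the residue disc of each $\bar Q_j$.

Expand $\omega\in H^0(\mathcal Y,\Omega^1)$ on this disc as $\sum_{k\ge0}a_ky^k\,dy$, with $a_k\in\Z_\ell$. Then
\[\frac1{2u}\langle\log\xi_j,\omega\rangle=\frac1{2u}\int_{-u}^u\omega=\sum_{k\text{ even}}\frac{a_ku^k}{k+1}\equiv a_0\pmod\ell.\]
The linear forms $(2u)^{-1}\log\xi_j$ are thus integral. Their reductions are the forms $\omega\mapsto(\omega/dy)(\bar Q_j)$ on $H^0(\bar Y,\Omega^1)$. By Riemann--Roch, the latter span a space of dimension $n+1-h^0(\bar Y,D)$.

It remains to compute $h^0(\bar Y,D)$. Let $\psi:\PP^1\to\PP^1$ be the map $x=y^2$, so that $\psi_*\Oc(1)\simeq\Oc\oplus\Oc$. We have $\Oc(D)=y^*\Oc(1)$. By flat base change, its direct image on $\bar X$ is $\Oc_{\bar X}\oplus\Oc_{\bar X}$. Hence $h^0(\bar Y,D)=2$. The logarithms therefore span a space of dimension at least $n-1$, and the relation $\sum\xi_j=0$ gives equality.
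\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(H',\epsilon)$ be an irreducible pair of degree $k\ge2$, and keep the notation of \S\ref{ss:factors}. Then $n_H=2k$. The variety $A=A_\epsilon$ has good reduction outside $\Sigma$, and it is absolutely simple by Proposition \ref{p:simple}.

The involution $\sigma$ permutes the points $P_j$ without fixed points. Number them so that $\sigma P_j=P_{j+k}$ for $j\le k$. Since $\iota\xi_j=-\xi_j$, the points
\[(1-\iota)(1-\sigma)\xi_j=2(\xi_j-\xi_{j+k})\qquad(1\le j\le k)\]
belong to $A(\Q)$. By Proposition \ref{p:rank}, the only linear relation between the $\log\xi_j$ is that their sum vanishes. The logarithms of these $k$ points are thus linearly independent over $\Q_\ell$. Consequently
\begin{equation}\label{eq:lower}
\rk A(\Q)\ge k\qquad\text{and}\qquad\dim A\ge k.
\end{equation}
On the other hand, \eqref{eq:genus} and Proposition \ref{p:cond} give
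\[\dim A\le2dk\qquad\text{and}\qquad\log N(A)\le2C_1k.\]

For the height, put $g=g(Y_H)\ge2$ and $\theta=(1-\iota)(1-\sigma)$, so that $\theta^2=4\theta$. Let $A'=(4-\theta)J_H$. Then $A+A'=J_H$ and $A\cap A'\subset J_H[4]$. The sum map $A\times A'\to J_H$ is therefore an isogeny of degree at most $4^{2g}$. By \eqref{eq:bost}, \eqref{eq:genus} and Proposition \ref{p:height},
\[h(A)\le h(J_H)+g\log4-h(A')\le2C_2k+g(\log4+c_0)\le C_3k.\]

Together with \eqref{eq:lower}, these bounds give the inequality of the theorem. By Lemma \ref{l:pairs} we may take $k$, and hence $\dim A$, arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tower}]
Choose a strictly decreasing sequence $(H_i)$ of open subgroups of $\Gamma$, of indices $n_i\ge4$, and put $Y_i=Y_{H_i}$. Proposition \ref{p:rank} and \eqref{eq:genus} give
\[n_i-1\le g_i\le dn_i\qquad\text{and}\qquad\rk J_i(\Q)\ge n_i-1.\]
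The bounds for the conductor and the height follow from Propositions \ref{p:cond} and \ref{p:height}.
\end{proof}

\section{Applications and comments}

\subsection{The limit Euler product}
We recall the generalized Brauer--Siegel theorem for curves \cite{Ts,TV97,TV}. Consider a tower of curves $(\bar Y_i)$ over $\F_p$ whose genera $g_i$ tend to infinity. For each $r\ge1$, the number of closed points of degree $r$ on $\bar Y_i$, divided by $g_i$, has a limit $\phi_{p^r}\ge0$. Moreover
\begin{equation}\label{eq:bsff}
\lim_{i\to\infty}\frac{\log|\mathrm{Jac}(\bar Y_i)(\F_p)|}{g_i}=\log p+\sum_{r\ge1}\phi_{p^r}\log\frac{p^r}{p^r-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:euler}]
Let $p\notin\Sigma$. The reductions of the $Y_i$ modulo $p$ form a tower, and $L_p(J_i,1)=p^{g_i}/|J_i(\F_p)|$. By \eqref{eq:bsff}, the limit $\beta_p$ exists and equals
\[-\sum_{r\ge1}\phi_{p^r}\log\frac{p^r}{p^r-1}.\]
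The $n_i$ points $Q_j^+$ remain distinct modulo $p$, because the model of $X_{H_i}$ is \'etale above $x=0$. Hence $\phi_p\ge1/d$ by \eqref{eq:genus}, and $\beta_p\le-1/(dp)$.
\end{proof}

This divergence is the one predicted by the original form of the Birch--Swinnerton-Dyer conjecture, according to which $\prod_{p\le t}L_p(A,1)$ behaves like $(\log t)^{-\rk A(\Q)}$. Theorem \ref{th:tower} confirms, without any conjecture, that it is accompanied by a rank proportional to the genus.

\subsection{The normalization of the regulator}
Two normalizations of the N\'eron--Tate pairing are in common use, and they differ by a factor $2$. The corresponding regulators differ by $2^{\rk A(\Q)}$. In fixed dimension, \eqref{eq:explicit} predicts that this is invisible in the Brauer--Siegel ratio. For the varieties of Theorem \ref{th:main}, the factor is at least $N(A_i)^{(\log2)/C}$ and at least $\exp(h(A_i)(\log2)/C)$. A version of Hindry's conjecture that is uniform in the dimension therefore cannot hold for both normalizations, even for absolutely simple varieties.

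\subsection{Comments}
The patching step is what makes the conductor small enough. Good reduction outside a fixed set of primes only gives $\log N(A)=O(\dim A\cdot\log\dim A)$, by the bounds of Brumer and Kramer \cite{BK}. With that estimate alone our points would give a rank of order $\log N(A)/\log\log N(A)$, which is the limit already met in (E2).

The constant $C$ is very large, because \eqref{eq:few} forces $d$ to be large. We have made no attempt to optimize it. The smallest possible value of $\liminf\log N(A)/\rk A(\Q)$ along absolutely simple varieties of growing dimension is an analogue of Martinet's constant. Theorem \ref{th:main} shows that it is finite; we do not know its value.

\end{document}
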